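\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cp}{\mathcal P}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\begin{document}
\title{Almost-prime values of diagonal polynomials in few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider sums $f_1(p_1)+\dots+f_s(p_s)$, where the $f_i$ are integer polynomials of degree $k$ and the $p_i$ are primes. Under the necessary local condition we show that, if $s\geq 2t+1$, then infinitely many such sums have at most $\lceil k/t\rceil+1$ prime factors. For $s\geq 7$ and large $k$ this goes below the bound $k/2$ that Greaves reached for binary forms. We also show that every large admissible integer is the sum of such an almost-prime and $s$ $k$th powers of primes. Both results follow from a theorem on the sum of a polynomial value and elements of two arbitrary sparse sets, in which the number of prime factors does not depend on the degree.
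\end{abstract}

\section{Introduction}

An irreducible integer polynomial with no fixed prime divisor is expected to represent infinitely many primes, up to sign. When the degree $k$ exceeds the number of variables this is out of reach, apart from a few special families, and one looks for almost-prime values instead. Write $P_r$ for the set of nonzero integers having no more than $r$ prime factors, repetitions included. For one variable Richert \cite{richert} obtained $r=k+1$, and $r=2k+1$ at prime arguments. The second bound was reduced to $k+O(\log k)$ by Irving \cite{irving}. For binary forms Greaves \cite{greaves} obtained $r=\lfloor k/2\rfloor+1$, and Irving \cite{irvingforms} obtained $r=\lfloor 3k/4\rfloor+1$ with one of the variables prime.

A polynomial in $s$ variables of size $x$ can take about $x^s$ values, so it is natural to ask whether this pattern continues, with $r$ of order $k/s$. Neither of the usual methods gives this. Greaves's lattice argument provides a level of distribution $x^{2-o(1)}$, and the level obtained by completing exponential sums stays below $x^2$ however large $s$ may be. For fixed $s$ and large $k$ we know of no earlier bound below $k/2$, even for $x_1^k+\dots+x_s^k$ with unrestricted variables.

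There is a similar gap in the corresponding additive problem. Johnston and Thomas \cite{jt} proved that every large integer is the sum of the $k$th power of a prime and a number with $O(k)$ prime factors. At the other extreme, Br\"udern and Wooley \cite{bw} proved that it is the sum of a prime and $s$ $k$th powers once $s\geq 2.135k+4$. As they point out, square-root cancellation places the range $s\leq k$ beyond their use of the circle method. The recent linear bounds in Waring's problem \cite{cd,davidson} also concern more than $k$ variables.

In this paper we show that the order $k/s$ is attained in both problems for all diagonal polynomials, with every variable prime. We call $G\in\Z[x_1,\dots,x_s]$ \emph{admissible} if for each prime $\ell$ there are integers $n_1,\dots,n_s$ with $\ell\nmid n_1\cdots n_sG(n_1,\dots,n_s)$.

\begin{thm}\label{mainthm}
Let $t\geq1$ and $s\geq 2t+1$ be integers, and let $f_1,\dots,f_s\in\Z[x]$ have degrees between $2$ and $k$. Put
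$$F=f_1(x_1)+\dots+f_s(x_s)\quad\text{and}\quad r=\lceil k/t\rceil+1.$$
\begin{enumerate}
\item[(i)] If $F$ is admissible then the $s$-tuples of primes with $F(p_1,\dots,p_s)\in P_r$ are Zariski dense in affine $s$-space. In particular they give infinitely many different values.
\item[(ii)] Every sufficiently large integer $n$ for which $n-F$ is admissible can be written as
$$n=F(p_1,\dots,p_s)+m,$$
with the $p_i$ prime, $m>0$ and $m\in P_r$.
\end{enumerate}
Both conclusions also hold for the values of $r$ in Table \ref{smallr} whenever $s\geq c(r)k+2$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{r|rrrrr}
$r$ & 2 & 3 & 4 & 5 & 6\\
\hline
$c(r)$ & 1.58 & 0.90 & 0.63 & 0.48 & 0.39\\
\end{tabular}
\caption{Values of $c(r)$ for small $r$}
\label{smallr}
\end{table}

Thus seven variables give $r=\lceil k/3\rceil+1$, and $r$ is bounded as soon as $s/k$ is bounded below. For large $k$ we reach $P_3$ with fewer than $k$ variables. When $F=x_1^k+\dots+x_s^k$, the condition in (ii) says only that $n\not\equiv s\pmod\ell$ for the primes $\ell$ with $\ell-1\mid k$.

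The proof uses the polynomial nature of just one summand. Of the others we need only know that they produce many different integers. To state the underlying result we let
$$\Lambda_r=r+1-\frac{\log(4/(1+3^{-r}))}{\log 3},$$
so that $\Lambda_r>r-\frac13$. Given $f\in\Z[x]$, we write
$$\nu_m(d)=\#\{n\bmod d:(n,d)=1,\ f(n)+m\equiv0\bmod d\}$$
and
$$V_m(z)=\prod_{\ell<z}\left(1-\frac{\nu_m(\ell)}{\ell-1}\right),$$
the product being over primes.

\begin{thm}\label{setthm}
Let $f\in\Z[x]$ have degree $k\geq2$, let $C\geq1$ and $0<\delta<1$, and let $r\geq 2$ be an integer with $\Lambda_r>1/\delta$. Suppose that $x$ is sufficiently large and that $\ca,\cb$ are sets of integers in $[-Cx^k,Cx^k]$, each with at least $x^{k\delta}$ elements. If $f+a+b$ is admissible for all $a\in\ca$ and $b\in\cb$, then the number of triples $(a,b,p)$ with $a\in\ca$, $b\in\cb$, $p\in(x,2x]$ prime and
$$a+b+f(p)\in P_r$$
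is
$$\gg\frac{x}{\log x}\sum_{a\in\ca}\sum_{b\in\cb}V_{a+b}(x)\gg\#\ca\,\#\cb\,\frac{x}{(\log x)^{k+1}}.$$
The implied constants and the lower bound on $x$ depend only on $f,C,\delta$ and $r$.
\end{thm}

The main point here is that $r$ depends on $\delta$ alone. The sets may be far too sparse for the large sieve to be useful, and the available saving in the Weyl sum over $f(p)$ is minute when $k$ is large. However, the divisor bound controls the mean square of the exponential sums over $\ca$ and $\cb$, for moduli almost as large as these sets. This misses what the sieve requires only by a factor $x^{o(1)}$, so any power saving in the Weyl sum is enough. Such a use of the divisor bound is familiar from Br\"udern's pruning lemma \cite{brudern}, and it is close to the counting in Gallagher's larger sieve \cite{gallagher}.

For small moduli there is no power saving, and arbitrary sets need not have multiplicative local densities. We therefore sieve in two stages. Small primes are removed using the variable $p$ alone. We show in Lemma \ref{remainder} that the surviving sequence is suitable for the linear sieve, and we apply Richert's weights to it.

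\section{Notation and Preliminaries}

The letters $p$ and $\ell$ are reserved for primes, and $e(\alpha)=e^{2\pi i\alpha}$. For a finite sequence $\mathcal E$ of integers, $\mathcal E_d$ is the subsequence of multiples of $d$ and $S(\mathcal E,z)$ is the number of terms coprime to
$$P(z)=\prod_{\ell<z}\ell.$$

Until the end of Section \ref{secest} we assume the hypotheses of Theorem \ref{setthm}. We fix $\theta$ and $g$, in terms of $\delta$ and $r$, with
$$\frac1\delta<\frac1\theta<g<\Lambda_r,$$
and we put
$$N=x^k,\qquad D=N^\theta,\qquad z=D^{1/4},\qquad \eta=\frac{\delta-\theta}{2}.$$
We also take a small constant $\epsilon\in(0,\eta)$, to be chosen at the end, and set
$$E=x^\epsilon,\qquad w=x^{\epsilon^2},\qquad\sigma=4^{-k}\epsilon^2.$$
We may assume that $w\leq z$. Note that
\begin{equation}\label{DE}
DE\leq N^{\delta-\eta}\leq N^{1-\eta}.
\end{equation}
Implied constants may depend on $f,C,\delta$ and $r$, but they depend on $\epsilon$ only where this is shown. We always suppose that $x$ is large in terms of all these quantities, including $\epsilon$, and $o(1)$ refers to the limit $x\to\infty$ with $\epsilon$ fixed. All estimates are uniform in $\ca$ and $\cb$.

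By a \emph{triple} we mean $(a,b,p)$ with $a\in\ca$, $b\in\cb$ and $x<p\leq2x$. Its \emph{value} is $a+b+f(p)$. Every value is $O(N)$, and so is at most $D^g$ in modulus. The number of triples is
$$T=\#\ca\,\#\cb\,\Pi,\qquad\text{where }\Pi=\pi(2x)-\pi(x).$$
Let $T(m)$ be the number of triples whose value is divisible by $m$. If
$$A(\alpha)=\sum_{a\in\ca}e(\alpha a),\quad B(\alpha)=\sum_{b\in\cb}e(\alpha b),\quad U(\alpha)=\sum_{x<p\leq2x}e(\alpha f(p)),$$
then orthogonality gives
\begin{equation}\label{orth}
T(m)=\frac1m\sum_{h\bmod m}A(h/m)B(h/m)U(h/m).
\end{equation}
We bound $U$ pointwise, and $A$ and $B$ on average.

\begin{lem}\label{weyl}
If $(h,q)=1$ and $w\leq q\leq N^{1-\eta}$ then
$$U(h/q)\ll_\epsilon x^{1-\sigma}.$$
\end{lem}

\begin{proof}
We use the following result of Harman \cite[Theorem 1]{harman}. Let $\phi$ be a real polynomial of degree $k\geq2$ whose leading coefficient $\alpha$ satisfies $|\alpha-h'/q'|<q'^{-2}$ with $(h',q')=1$. Then for any $\xi>0$ we have
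$$\sum_{p\leq v}(\log p)e(\phi(p))\ll_{k,\xi}v^{1+\xi}\left(\frac1{q'}+\frac1{v^{1/2}}+\frac{q'}{v^k}\right)^{4^{1-k}}.$$
For $\phi=hf/q$ the leading coefficient is a rational number whose reduced denominator satisfies $q\ll q'\leq q$. When $x\leq v\leq2x$ the expression in brackets is therefore
$$\ll w^{-1}+x^{-1/2}+N^{-\eta}\ll x^{-\epsilon^2}.$$
The lemma follows on taking $\xi=\sigma$ and summing by parts.
\end{proof}

\begin{lem}\label{meansq}
If $\mathcal M$ is any set of at most $N^\delta$ positive integers then, for every $\xi>0$,
$$\sum_{m\in\mathcal M}\frac1m\sum_{h\bmod m}|A(h/m)B(h/m)|\ll_\xi x^\xi\,\#\ca\,\#\cb.$$
\end{lem}

\begin{proof}
We have
$$\sum_{m\in\mathcal M}\frac1m\sum_{h\bmod m}|A(h/m)|^2=\sum_{a,a'\in\ca}\#\{m\in\mathcal M:m\mid a-a'\}.$$
The terms with $a=a'$ contribute $\#\mathcal M\,\#\ca\leq(\#\ca)^2$. In every other term $a-a'$ is a nonzero integer of size $O(N)$, which has $O_\xi(x^\xi)$ divisors. The sum is thus $O_\xi(x^\xi(\#\ca)^2)$. The same argument applies to $\cb$, and Cauchy's inequality completes the proof.
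\end{proof}

Our level of distribution takes a relative form. It says that divisibility by a number $d$ with no small prime factor has density $1/d$, independently of divisibility by small primes.

\begin{lem}\label{lod}
We have
$$\twosum{u\leq E}{u\mid P(w)}\ \twosum{d\leq D}{(d,P(w))=1}\left|T(du)-\frac{T(u)}{d}\right|\ll_\epsilon Tx^{-\sigma/2}.$$
\end{lem}

\begin{proof}
Apply (\ref{orth}) with $m=du$. The terms with $d\mid h$ contribute exactly $T(u)/d$. If $d\nmid h$ then the reduced denominator of $h/(du)$ is divisible by a prime factor of $d$, so it is at least $w$. By (\ref{DE}) it is at most $N^{1-\eta}$. Lemma \ref{weyl} now gives
$$T(du)-\frac{T(u)}d\ll_\epsilon\frac{x^{1-\sigma}}{du}\sum_{h\bmod du}\left|A\left(\frac h{du}\right)B\left(\frac h{du}\right)\right|.$$
Different pairs $(d,u)$ have different products, and all the products are at most $N^\delta$. We may therefore sum using Lemma \ref{meansq} with $\xi=\sigma/4$. Since $x\ll\Pi\log x$, the result follows.
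\end{proof}

The same ideas deal with repeated prime factors.

\begin{lem}\label{squares}
There are $O_\epsilon(Tx^{-\sigma/2})$ triples whose value is nonzero and divisible by $\ell^2$ for some prime $\ell\in[z,D)$.
\end{lem}

\begin{proof}
Let $L=N^{(1-\eta)/2}$. If $z\leq\ell\leq L$ then every term of (\ref{orth}) with $m=\ell^2$ and $h\not\equiv0$ has reduced denominator $\ell$ or $\ell^2$, so Lemma \ref{weyl} applies to it. There are fewer than $D$ moduli to consider, so Lemma \ref{meansq} gives
$$\twosum{z\leq\ell<D}{\ell\leq L}T(\ell^2)\ll_\epsilon\sum_{\ell\geq z}\frac T{\ell^2}+Tx^{-\sigma/2}\ll Tx^{-\sigma/2}.$$

Primes with $L<\ell<D$ occur only if $\theta>(1-\eta)/2$. In that case the number of nonzero integers of size $O(N)$ divisible by the square of such a prime is
$$\ll\sum_{\ell>L}\frac N{\ell^2}\ll N^{(1+\eta)/2}\leq N^{\theta+\eta}=N^{\delta-\eta}.$$
A triple is determined by $b$, $p$ and its value, so each integer is the value of at most $T/\#\ca\leq TN^{-\delta}$ triples. These primes therefore account for $O(TN^{-\eta})$ triples, which is acceptable.
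\end{proof}

\section{The Weighted Sieve}

Let $\cc$ be the sequence of those values which are coprime to $P(w)$, with one term for each triple, and let $X=\#\cc$. No term of $\cc$ is zero. We attach to $\cc$ the logarithmic weights of Richert \cite{richert}, with parameters
$$\beta=\frac1{1+3^{-r}},\qquad y=D^\beta,\qquad\kappa=r+1-\frac g\beta.$$
That is, we study
\begin{equation}\label{Sdef}
\Sigma=\kappa S(\cc,z)-\sum_{z\leq\ell<y}\left(1-\frac{\log\ell}{\log y}\right)S(\cc_\ell,z).
\end{equation}
The sum over $\ell$ will lead to the positive integral
$$I=\int_{1/4}^\beta\left(\frac1v-\frac1\beta\right)\frac{dv}{1-v}=\log(4\beta)-\left(\frac1\beta-1\right)\log\frac3{4(1-\beta)}.$$
Since $1-\beta=3^{-r}\beta$ and $\log(4\beta)=(r+1-\Lambda_r)\log3$, we find that $I=(r+1-\Lambda_r/\beta)\log3$. Hence
\begin{equation}\label{positive}
\kappa\log3-I=\frac{(\Lambda_r-g)\log3}{\beta}>0.
\end{equation}
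In particular $\kappa>0$.

\begin{lem}\label{lemweighted}
The number of triples with value in $P_r$ is at least
$$\Sigma/\kappa-O_\epsilon(Tx^{-\sigma/2}).$$
\end{lem}

\begin{proof}
The sum $\Sigma$ counts each term $n$ of $\cc$ coprime to $P(z)$ with the weight
$$\kappa-\twosum{\ell\mid n}{\ell<y}\left(1-\frac{\log\ell}{\log y}\right).$$
This never exceeds $\kappa$, so at least $\Sigma/\kappa$ terms have positive weight. By Lemma \ref{squares}, all but $O_\epsilon(Tx^{-\sigma/2})$ of them have no repeated prime factor below $y$. Let $n$ be such a term, with $\Omega(n)$ prime factors in all. As $1-\log\ell/\log y\leq0$ for $\ell\geq y$, we have
$$\Omega(n)-\frac{\log|n|}{\log y}\leq\twosum{\ell\mid n}{\ell<y}\left(1-\frac{\log\ell}{\log y}\right)<\kappa.$$
Since $|n|\leq D^g$, this gives $\Omega(n)<\kappa+g/\beta=r+1$.
\end{proof}

\section{Sieve Estimates}\label{secest}

We first find the size of $\cc$ and its distribution to large moduli. Put
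$$Y=\Pi\sum_{a\in\ca}\sum_{b\in\cb}V_{a+b}(w)\qquad\text{and}\qquad R_d=\#\cc_d-\frac Xd.$$

\begin{lem}\label{remainder}
If $\epsilon$ is sufficiently small then $X\asymp Y\gg T(\log x)^{-k}$ and
$$\twosum{d\leq D}{(d,P(w))=1}\mu^2(d)|R_d|\ll\epsilon^{-2}e^{-1/\epsilon}X.$$
\end{lem}

\begin{proof}
We use the fundamental lemma of the sieve \cite[Lemma 6.8]{opera} in the following form. If $1/\epsilon\geq9k+1$ then there are real numbers $\lambda_u^\pm$ of modulus at most $1$, supported on the divisors $u\leq E$ of $P(w)$, such that
\begin{equation}\label{sandwich}
\sum_{u\mid n}\lambda_u^-\leq\mathbf 1_{(n,P(w))=1}\leq\sum_{u\mid n}\lambda_u^+
\end{equation}
for all integers $n$. Moreover, for every multiplicative $\psi$ with $0\leq\psi(\ell)<1$ and
\begin{equation}\label{dimension}
\prod_{w_1\leq\ell<w_2}(1-\psi(\ell))^{-1}\leq K\left(\frac{\log w_2}{\log w_1}\right)^k\qquad(2\leq w_1<w_2),
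\end{equation}
we have
$$\sum_u\lambda_u^\pm\psi(u)=\bigl(1+O_{k,K}(e^{-1/\epsilon})\bigr)\prod_{\ell<w}(1-\psi(\ell)).$$
The numbers $\lambda_u^\pm$ do not depend on $\psi$.

Let $m=a+b$ with $a\in\ca$ and $b\in\cb$. Since $f+m$ is admissible, it is not the zero polynomial modulo any prime, and
$$\nu_m(\ell)\leq\min(k,\ell-2).$$
It follows that $\psi=\nu_m/\varphi$ satisfies (\ref{dimension}) with $K$ depending only on $k$. In particular
\begin{equation}\label{Vlower}
V_m(w)\geq V_m(x)\gg(\log x)^{-k},
\end{equation}
which gives the lower bound for $Y$.

For squarefree $u\leq E$, the condition $u\mid m+f(p)$ places $p$ in one of $\nu_m(u)\leq k^{\omega(u)}$ reduced classes modulo $u$. Therefore
$$\left|T(u)-\Pi\sum_{a,b}\frac{\nu_{a+b}(u)}{\varphi(u)}\right|\leq\#\ca\,\#\cb\,k^{\omega(u)}\Delta(u),$$
where
$$\Delta(u)=\max_{(n,u)=1}\left|\pi(2x;u,n)-\pi(x;u,n)-\frac\Pi{\varphi(u)}\right|.$$
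The Bombieri-Vinogradov theorem gives $\sum_{u\leq x^{1/3}}\Delta(u)\ll_J x(\log x)^{-J}$ for every $J$. Together with Cauchy's inequality and the trivial bound $\Delta(u)\ll x/\varphi(u)$, this shows that
$$\sum_{u\leq E}\mu^2(u)k^{\omega(u)}\Delta(u)\ll x(\log x)^{-k-2}.$$
We now apply the fundamental lemma for each pair $(a,b)$ separately, obtaining
$$X^\pm:=\sum_u\lambda_u^\pm T(u)=\bigl(1+O(e^{-1/\epsilon})\bigr)Y+O\bigl(T(\log x)^{-k-1}\bigr).$$
For large $x$ the second error term is absorbed by the first. By (\ref{sandwich}) we have $X^-\leq X\leq X^+$, so $X\asymp Y$ if $\epsilon$ is small.

Next suppose that $(d,P(w))=1$. Summing (\ref{sandwich}) over the values divisible by $d$ gives
$$\sum_u\lambda_u^-T(du)\leq\#\cc_d\leq\sum_u\lambda_u^+T(du),$$
and hence
$$|R_d|\leq\frac{X^+-X^-}{d}+\twosum{u\leq E}{u\mid P(w)}\left|T(du)-\frac{T(u)}d\right|.$$
Here $X^+-X^-\ll e^{-1/\epsilon}X$, while
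$$\twosum{d\leq D}{(d,P(w))=1}\frac{\mu^2(d)}d\leq\prod_{w\leq\ell\leq D}\left(1+\frac1\ell\right)\ll\epsilon^{-2}.$$
By Lemma \ref{lod} the sums over $u$ contribute $O_\epsilon(Tx^{-\sigma/2})=o(X)$ in total, and the proof is complete.
\end{proof}

The first stage was a sieve of dimension up to $k$, but the primes $\ell\geq w$ have density $1/\ell$ in $\cc$. We can therefore estimate $\Sigma$ by the linear sieve.

\begin{lem}\label{lemlinear}
If $\epsilon$ is sufficiently small then $\Sigma\gg\epsilon^2X$.
\end{lem}

\begin{proof}
We need two cases of the linear sieve \cite[Theorem 11.13]{opera}. Let $\mathcal E$ be a finite sequence of integers coprime to $P(w)$, and let $Z>0$ and $\zeta\geq w$. Write $\mathcal R(Q)$ for the sum of $|\#\mathcal E_d-Z/d|$ over the squarefree $d\leq Q$ composed of primes in $[w,\zeta)$. Then
\begin{equation}\label{upper}
S(\mathcal E,\zeta)\leq Z\frac{\log w}{\log\zeta}\left(\frac{2e^\gamma}3+o(1)\right)+\mathcal R(\zeta^3)
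\end{equation}
and
\begin{equation}\label{lower}
S(\mathcal E,\zeta)\geq Z\frac{\log w}{\log\zeta}\left(\frac{e^\gamma\log3}2+o(1)\right)-\mathcal R(\zeta^4),
\end{equation}
uniformly as $w\to\infty$. The constants are the values of the upper bound sieve function at $3$ and the lower bound function at $4$. We have evaluated $\prod_{w\leq\ell<\zeta}(1-1/\ell)$ by Mertens' theorem.

Let $R$ denote the sum estimated in Lemma \ref{remainder}, and put
$$\Psi=2e^\gamma X\frac{\log w}{\log D}=\frac{2e^\gamma}{k\theta}\epsilon^2X.$$
Taking $\mathcal E=\cc$, $Z=X$ and $\zeta=z$ in (\ref{lower}) gives
$$S(\cc,z)\geq\Psi(\log3+o(1))-R.$$

For $z\leq\ell<y$ let $\zeta_\ell=(D/\ell)^{1/3}$. Then $\zeta_\ell\leq z$, and $\zeta_\ell\geq D^{(1-\beta)/3}\geq w$ if $\epsilon$ is small. Taking $\mathcal E=\cc_\ell$ and $Z=X/\ell$ in (\ref{upper}) gives
$$S(\cc_\ell,z)\leq S(\cc_\ell,\zeta_\ell)\leq\frac\Psi\ell\,\frac{\log D}{\log(D/\ell)}(1+o(1))+\twosum{d\leq D/\ell}{d\mid P(z)/P(w)}|R_{\ell d}|.$$
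In each product $\ell d$ the prime $\ell$ is the largest prime factor. No modulus is therefore repeated when we sum over $\ell$, and the remainders total at most $R$. By Mertens' theorem and partial summation,
$$\sum_{z\leq\ell<y}\frac1\ell\left(1-\frac{\log\ell}{\log y}\right)\frac{\log D}{\log(D/\ell)}=I+o(1).$$
Inserting these estimates into (\ref{Sdef}), we obtain
$$\Sigma\geq\Psi(\kappa\log3-I+o(1))-(\kappa+1)R.$$
The first term is $\gg\epsilon^2X$ by (\ref{positive}), and the second is $O(\epsilon^{-2}e^{-1/\epsilon}X)$. Neither implied constant depends on $\epsilon$, so the first term dominates when $\epsilon$ is small.
\end{proof}

We now fix $\epsilon$ so that all the preceding lemmas hold. Since $X\asymp Y\gg T(\log x)^{-k}$, the error term in Lemma \ref{lemweighted} is $o(X)$. It follows that $\gg Y$ triples have their value in $P_r$. In view of (\ref{Vlower}), this proves Theorem \ref{setthm}.

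\section{Proof of Theorem \ref{mainthm}}

In this section implied constants may depend on $k$ and the polynomials $f_i$, and $N$ is a large parameter. We construct $\ca$ and $\cb$ by the method of diminishing ranges, which goes back to Hardy and Littlewood \cite{hl}. Let
$$\delta_t=1-\left(1-\frac1k\right)^t.$$

\begin{lem}\label{ranges}
Let $f_1,\dots,f_t\in\Z[x]$ have degrees between $2$ and $k$. Fix $W\geq1$ and integers $n_1,\dots,n_t$ coprime to $W$. There is a $\rho>0$ such that, for all large $N$, we can find sets $\cp_i$ of primes congruent to $n_i$ modulo $W$ with
$$\#\cp_i\geq N^\rho,\qquad\prod_{i=1}^t\#\cp_i\gg_W\frac{N^{\delta_t}}{(\log N)^t},$$
for which the sums $f_1(p_1)+\dots+f_t(p_t)$, with $p_i\in\cp_i$, are distinct and lie in $[-N,N]$.
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $j=\deg f_t$ and $v=c_1N^{1/j}$, where $c_1>0$ is small enough that $|f_t|\leq N/2$ on $[v,2v]$. Let $\cp_t$ consist of the primes in $(v,2v]$ congruent to $n_t$ modulo $W$, so that $\#\cp_t\gg_W N^{1/j}/\log N$.

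On $[v,2v]$ we have $|f_t'|\gg v^{j-1}$. The values of $f_t$ on $\cp_t$ therefore differ from one another by more than $2M$, where $M=c_2N^{1-1/j}$ for some $c_2>0$. Note that $N^{1/2}\ll M\leq N/2$. We choose $\cp_1,\dots,\cp_{t-1}$ by the inductive hypothesis, with $M$ in place of $N$. A sum then determines $p_t$, and hence all the other primes, and it lies in $[-N,N]$. The number of sums is as claimed, because
$$\frac1j+\left(1-\frac1j\right)\delta_{t-1}=1-\left(1-\frac1j\right)(1-\delta_{t-1})\geq\delta_t.\qedhere$$
\end{proof}

We first prove (i) and (ii) for every $r\geq2$ satisfying
\begin{equation}\label{rcond}
\Lambda_r>1/\delta_t.
\end{equation}
Fix $\delta$ with $1/\Lambda_r<\delta<\delta_t$. In case (i) put $n=0$, so that $F-n$ is admissible in both cases. Let $j=\deg f_s$, and let $W$ be the product of the primes which are at most $j+1$ or which divide the leading coefficient of $f_s$. By admissibility and the Chinese Remainder Theorem there are $n_1,\dots,n_s\in[1,W]$, all coprime to $W$, with
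$$(F(n_1,\dots,n_s)-n,W)=1.$$
There are boundedly many possibilities for these residues, so what follows is uniform in $n$.

With these residues, apply Lemma \ref{ranges} to $f_1,\dots,f_t$, then to $f_{t+1},\dots,f_{2t}$, and then to each single $f_i$ with $2t<i<s$. This produces sets $\cp_1,\dots,\cp_{s-1}$. Let $x=N^{1/j}$ and let $\cp_s$ be the set of all primes in $(x,2x]$. On $\cp_1\times\dots\times\cp_s$ we have $|F|\leq C_1N$, with $C_1$ depending only on $F$. In case (i) we allow $N$ to be any large number, and in case (ii) we take $N=n/(2C_1)$.

Fix any $p_i\in\cp_i$ for $2t<i<s$. As $p_1,\dots,p_{2t}$ vary over their sets, let $\ca$ and $\cb$ consist of the numbers
$$\sum_{i\leq t}f_i(p_i)\qquad\text{and}\qquad\sum_{t<i<s}f_i(p_i)-n$$
respectively. Both sets lie in $[-CN,CN]$ with $C=s+2C_1$, and both have at least $N^\delta$ elements when $N$ is large. Each polynomial $f_s+a+b$ is admissible. Indeed, if $\ell\mid W$ then its value at $n_s$ is congruent to $F(n_1,\dots,n_s)-n$, and so is nonzero modulo $\ell$. If $\ell\nmid W$ then it has at most $j<\ell-1$ roots modulo $\ell$.

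We may therefore apply Theorem \ref{setthm} with $f=f_s$. Since $a$ and $b$ determine $p_1,\dots,p_{2t}$, we conclude that
$$F(p_1,\dots,p_s)-n\in P_r$$
for a proportion $\gg(\log N)^{-j}$ of the points of $\cp_1\times\dots\times\cp_s$. In case (ii) any one of these points gives the required representation, since $n-F\geq n/2>0$. In case (i) we observe that a fixed nonzero polynomial vanishes on a proportion $O(1/\min_i\#\cp_i)$ of the product set. This is bounded by a negative power of $N$, so for large $N$ the polynomial cannot vanish at all of our points. They are therefore Zariski dense.

It remains to check (\ref{rcond}). Suppose first that $r=\lceil k/t\rceil+1$. If $t>k$ then we may replace $t$ by $k$ without changing $r$, so we assume that $v=t/k\leq1$. Since $\delta_t\geq1-e^{-v}$, we have
$$\frac1{\delta_t}\leq1+\frac1{e^v-1}\leq1+\frac1{v+v^2/2}=\frac1v+1-\frac1{2+v}\leq\frac kt+\frac23\leq r-\frac13<\Lambda_r.$$

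Finally, suppose that $s\geq c(r)k+2$. We take $t=\lfloor(s-1)/2\rfloor$, so that $t\geq c(r)k/2$ and $\delta_t\geq1-e^{-c(r)/2}$. Thus (\ref{rcond}) holds provided that
$$c(r)>-2\log\left(1-\frac1{\Lambda_r}\right).$$
Table \ref{numerics} confirms this for each entry of Table \ref{smallr}, and the proof of Theorem \ref{mainthm} is complete.

\begin{table}[ht]
\centering
\begin{tabular}{r|rrrrr}
$r$ & 2 & 3 & 4 & 5 & 6\\
\hline
$\Lambda_r$ & 1.834 & 2.771 & 3.749 & 4.742 & 5.739\\
$-2\log(1-1/\Lambda_r)$ & 1.576 & 0.895 & 0.620 & 0.474 & 0.383\\
\end{tabular}
\caption{Numerical values, rounded to three decimal places}
\label{numerics}
\end{table}

\section{Possible Improvements}

We have not tried to optimise Table \ref{smallr}. The weights of Greaves \cite[Chapter 5]{greavesbook} should allow a slightly larger value of $\Lambda_r$. If the variables are not required to be prime, then mean value estimates for smooth Weyl sums, such as \cite[Lemma 2.2]{bw}, give more distinct sums of $k$th powers than Lemma \ref{ranges} does when $t$ is comparable with $k$. Neither change would affect the leading term $k/t$ for fixed $t$.

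For general sets our level of distribution is the best that can hold for all degrees. Take $f(x)=x^k$, and let $\ca$ and $\cb$ be arithmetic progressions of about $N^\delta$ positive integers with the same difference. There are then only $O(N^{\delta+1/k})$ different values, and together they have at most $N^{\delta+1/k+o(1)}$ divisors. Almost all larger moduli divide no value, so Lemma \ref{lod} cannot be extended to any $\theta>\delta+1/k$.

For diagonal polynomials there is more room. When $s$ is fixed one expects a level of distribution close to $x^s$, which would give $r=k/s+O(1)$. Our bound has this order of magnitude but is about twice as large. The loss comes from taking absolute values in (\ref{orth}), so removing it would require cancellation in the sum over $h$. That identity also relies on the variables being separated, and we have no corresponding result for a general form of degree $k$.

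\end{document}
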